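# A short proof that the Hartke–Stolee circulants are uniquely $K_r$-saturated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartke and Stolee constructed two infinite families of uniquely $K_r$-saturated graphs with no dominating vertex. Their proof for the second family uses three discharging arguments, a long case analysis and a computer check. We give a short, self-contained proof for both families. It counts vertices in intervals and then compares the counts before and after moving one vertex.

## 1. Introduction

A graph is *uniquely $K_r$-saturated* if it contains no $K_r$, but adding any missing edge creates exactly one $K_r$. It is *$r$-primitive* if, in addition, it has no dominating vertex.

For an integer $t\ge 1$, consider the following two families of parameters.

| Family | $m$ | $n$ | $r$ | $D\subseteq\mathbb Z_n$ |
|---|---|---|---|---|
| A | $2t$ | $m^2+1$ | $2t^2-t+1$ | $\{\pm1,\pm m\}$ |
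| B | $3t$ | $m^2-m+1$ | $3t^2-2t+1$ | $\{\pm1,\pm(m-1),\pm m\}$ |

Let $\Gamma$ be the graph on $\mathbb Z_n$ in which $x$ and $y$ are adjacent when $x-y\in D$.

**Theorem** (Hartke and Stolee [2, Theorems 2 and 3]). *In both families, for every $t\geq1$, the complement of $\Gamma$ is $r$-primitive.*

**Previous work.** The only complete proof I know is the original one. For Family A it is a counting argument on the gaps between consecutive elements of a clique. Family B is the hard case. There, one two-stage discharging argument excludes $K_r$. Uniqueness takes two more discharging arguments, four subsidiary claims with nested cases, a separate counting argument, and a computer check for $t\le4$.

The absence of $K_r$ also follows from known results on sets of integers with missing differences. The maximum density is $t/(2t+1)$ for the differences $\{1,2t\}$, by Cantor and Gordon [1]. It is $t/(3t+1)$ for $\{1,3t-1,3t\}$, by Liu and Zhu [3]. These density results do not address uniqueness.

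**What is new.** The contribution is the proof, which uses no discharging, no computation and none of the results above. For Family B, one inequality for a pair of intervals (Lemma 3) excludes $K_r$ immediately. The same inequality gives uniqueness when it is applied to two sets that differ in one vertex.

Two ideas come from [2]: using the affine symmetries of $\Gamma$, and averaging around $\mathbb Z_n$. Hartke and Stolee credit J. Radcliffe with contributing to the latter. They average over runs containing a fixed number of gaps, whereas we use intervals of fixed length.

## 2. Preliminaries

From now on, adjacency refers to $\Gamma$. Call a set of $r$ vertices *critical* if it spans exactly one edge. Since $\Gamma$ has no isolated vertex, the theorem amounts to two statements:

1. $\Gamma$ has no independent $r$-set.
2. Every edge of $\Gamma$ lies in exactly one critical set.

If $t=1$, then $\Gamma$ is complete and $r=2$, so both are clear. Assume $t\ge2$.

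Modulo $n$ we have $m^2=-1$ in Family A, and $m^2=m-1$, $m^3=-1$ in Family B. In both cases $D$ is the multiplicative group generated by $m$. The maps $x\mapsto ax+b$ with $a\in D$ are therefore automorphisms of $\Gamma$, and they act transitively on the edges. We call them *symmetries*.

In both families, expanding gives
$$(m+1)r=tn+1. \tag{1}$$
So $r$ is the inverse of $m+1$ in $\mathbb Z_n$, and $(r-1)(m+1)=-m$ there. In particular $r-1$ is a unit. Hence for each edge $\{x,y\}$ there is exactly one $r$-term arithmetic progression from $x$ to $y$. Write $P(x,y)=P(y,x)$ for its set of terms. Symmetries permute these sets, and
$$P(0,m)=\{m+k(m+1):0\le k<r\}.$$

**Lemma 1.** *For every edge $\{x,y\}$, the set $P(x,y)$ is critical.*

*Proof.* By symmetry it suffices to treat $P(0,m)$. Multiplication by the unit $r$ turns this set into $r$ consecutive residues. It turns the differences $\pm m$, $\pm1$, $\pm(m-1)$ into $\pm(r-1)$, $\pm r$, $\pm(2r-1)$, respectively.

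We have $n>2r$ in Family A and $n>3r$ in Family B. So among $r$ consecutive residues, exactly one pair differs by $\pm(r-1)$, and no difference lies in $\{r,\dots,n-r\}$. This range contains $\pm r$, and in Family B it also contains $\pm(2r-1)$. ∎

It remains to exclude independent $r$-sets and to show that the sets $P(x,y)$ are the only critical sets.

For integers $a\le b$, let $[a,b]$ denote the set of residues of $a,a+1,\dots,b$. Let $\delta_a$ be the indicator function of the residue $a$. For $X\subseteq\mathbb Z_n$, with indicator function $f$, put
$$W_X(j)=|X\cap[j,j+m]|-t.$$
Then
$$W_X(j+1)-W_X(j)=f(j+m+1)-f(j). \tag{2}$$
Each vertex lies in $m+1$ of the intervals $[j,j+m]$, so (1) gives
$$\sum_{j\in\mathbb Z_n}W_X(j)=1\qquad\text{when } |X|=r. \tag{3}$$

**Lemma 2.** *If $|X|=r$ and $W_X=\delta_0$, then $X=P(0,m)$.*

*Proof.* Taking $j=-1$ in (2) shows that $m\in X$. For $j\ne0$ the left side of (2) is nonnegative, so $j\in X$ implies $j+m+1\in X$. Thus $X$ contains the terms $m,\ m+(m+1),\ \dots$ up to and including $0$. These are the $r$ elements of $P(0,m)$. ∎

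## 3. Family A

Let $X$ be an $r$-set that spans no edge other than possibly $\{0,m\}$. For each $j$, the vertices $j,j+1,\dots,j+m$, in this order, form a cycle of length $2t+1$. Only the cycle with $j=0$ uses the edge $\{0,m\}$. So $X$ has at most $t+1$ vertices on that cycle and at most $t$ on each of the others. That is, $W_X\le\delta_0$.

By (3), $W_X=\delta_0$, and Lemma 2 gives $X=P(0,m)$. In particular $X$ is not independent. Together with Lemma 1 and edge-transitivity, this proves the theorem for Family A.

## 4. Family B

Now $m=3t\ge6$, and $n$ is odd and greater than $5m$. We count in two intervals at once. Put
$$F_X(j)=W_X(j-m)+W_X(j).$$
By (3),
$$\sum_{j\in\mathbb Z_n} F_X(j)=2\qquad\text{when }|X|=r. \tag{4}$$

### 4.1 The key inequality

**Lemma 3.** *If $X\cap[j-m,j+m]$ is independent, then $F_X(j)\le0$.*

*Proof.* Translate so that $j=0$. Interleave the intervals $[-m,0]$ and $[0,m]$ to form the list
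$$-m,\ \ 0,\ \ 1-m,\ \ 1,\ \ 2-m,\ \ 2,\ \ \dots,\ \ -1,\ \ m-1,\ \ 0,\ \ m.$$
Number its positions $0,1,\dots,6t+1$. We must show that at most $2t$ positions hold an element of $X$.

Any three consecutive entries form a triangle in $\Gamma$. If we delete two positions $p<q$ with $p\equiv0$ and $q\equiv1\pmod 3$, the rest of the list splits into $2t$ such triangles. It therefore suffices to find such $p,q$ whose entries both lie outside $X$. The following choices are available.

| positions | $0,\ 1$ | $6t,\ 6t+1$ | $0,\ 6t+1$ | $3,\ 6t-2$ |
|---|---|---|---|---|
| entries | $-m,\ 0$ | $0,\ m$ | $-m,\ m$ | $1,\ -1$ |

If $X$ contains at most one of $-m,0,m$, then one of the first three choices works. Otherwise $X$ contains $-m$ and $m$, because $0$ is adjacent to both. Then $X$ omits their respective neighbours $-1$ and $1$, and the fourth choice works. ∎

By (4) and Lemma 3, **$\Gamma$ has no independent $r$-set.**

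Lemma 3 also shows that if $X$ is critical with edge $\{a,b\}$, where $a<b\le a+m$, then
$$F_X\le1\ \text{ everywhere},\qquad F_X\le0\ \text{ outside }[b-m,\,a+m]. \tag{5}$$
For the first bound at $j$, delete an end of the edge that is different from $j$. This makes $X$ independent and lowers $F_X(j)$ by at most $1$. For the second, note that $[j-m,j+m]$ contains both ends only when $j\in[b-m,a+m]$.

### 4.2 A normal form

Call a critical set *bad* if it is not $P(x,y)$ for its edge $\{x,y\}$. Symmetries preserve badness. Suppose, for a contradiction, that a bad set $X$ exists.

For either choice of $u\in\{m,1-m\}$ we have
$$u^2=u-1,\qquad D=\{\pm1,\pm u,\pm(u-1)\}.$$
Locally $\Gamma$ is the triangular lattice below, in which nearest neighbours are adjacent.

```
        2u-2    2u-1     2u

     u-2     u-1      u      u+1

 -2      -1       0       1

    -1-u     -u      1-u
```

First move the edge of $X$ to $\{0,1\}$. The vertices $m$ and $1-m$ lie outside $X$, since they are adjacent to $0$. They are not adjacent to each other. The $r$-set $(X\setminus\{0,1\})\cup\{m,1-m\}$ is not independent, so some $u\in\{m,1-m\}$ has a neighbour in $X\setminus\{0,1\}$.

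The neighbours of $u$ are $0,\ 1,\ u-1,\ u+1,\ 2u-1,\ 2u$. Since $u-1$ is adjacent to $0$ and $u+1$ is adjacent to $1$, the neighbour in question is $2u-1$ or $2u$. The symmetry $x\mapsto1-x$ preserves $\{0,1\}$ and sends $2u-1$ to $2(1-u)$. Applying it and replacing $u$ by $1-u$ if necessary, we may assume that the neighbour is $2u$.

Multiplying by $u$ now gives a bad set in the following normal form:
$$\text{the edge of $X$ is }\{0,u\},\qquad c:=2u-2\in X\setminus\{0,u\}. \tag{6}$$
Fix this $u$. Among the bad sets satisfying (6), choose $X$ with $|X\cap C|$ as small as possible, where
$$C=\{c+2d:d\in D\}.$$

### 4.3 Moving one vertex

The only neighbour of $0$ in $X$ is $u$, so $-1\notin X$. Thus
$$X'=(X\setminus\{0\})\cup\{-1\}$$
is an $r$-set. It must span an edge, and every edge it spans contains $-1$.

The neighbours of $-1$ other than $0$ are $u-1,\ -u,\ u-2,\ -2$ and $-1-u$. The first two are adjacent to $0$ and the third is adjacent to $c$, so none of these three is in $X$. The last two are adjacent to each other, so they are not both in $X$. Hence $X'$ is critical, and its edge is $\{-2,-1\}$ or $\{-1-u,-1\}$.

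**The edge is not $\{-2,-1\}$.** Suppose it is. The symmetry $\rho(x)=u(x+2)$ sends $\{-2,-1\}$ to $\{0,u\}$. It fixes $c$, and therefore preserves $C$. So $\rho(X')$ satisfies (6).

We have $0=c+2(1-u)\in C$. On the other hand $-1\notin C$, because $-1-c=\pm(2m-1)$ is not among $\pm2,\ \pm(2m-2),\ \pm2m$. Thus $|\rho(X')\cap C|<|X\cap C|$. By minimality $\rho(X')$ is not bad, so $X'=P(-2,-1)$.

In $\mathbb Z_n$ we have $(r-1)(m-2)=t(m-2)^2=m(1-m)=1$, and therefore
$$X'=\{-1-k(m-2):0\le k<r\}.$$
Since $m<r$, we may take $k=1$ and $k=m$, which give the elements $1-m$ and $m$. These are two neighbours of $0$ in $X$, a contradiction.

So the edge of $X'$ is $\{-1-u,-1\}$.

### 4.4 Comparing the two counts

Only the interval $[0,m]$ loses an element when $0$ moves to $-1$, and only $[-m-1,-1]$ gains one. So $W_X-\delta_0=W_{X'}-\delta_{-m-1}$, and we may define
$$g:=F_X-\delta_0-\delta_m=F_{X'}-\delta_{-1}-\delta_{-m-1}. \tag{7}$$
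By (4), the values of $g$ sum to $0$. Also $g\le F_X$ and $g\le F_{X'}$.

**Case $u=m$.** The edges of $X$ and $X'$ are $\{0,m\}$ and $\{-m-1,-1\}$. By (5), $F_X\le0$ outside $[0,m]$ and $F_{X'}\le0$ outside $[-m-1,-1]$. These intervals are disjoint, so $g\le0$ everywhere, and hence $g=0$.

Put $h=W_X-\delta_0$. The equation $g=0$ says that $h(j)=-h(j-m)$ for all $j$. Applying this $n$ times gives $h=-h$, since $n$ is odd. So $W_X=\delta_0$, and $X=P(0,m)$ by Lemma 2. This contradicts the badness of $X$.

**Case $u=1-m$.** The edges of $X$ and $X'$ are $\{1-m,0\}$ and $\{-1,m-2\}$. By (5), $F_X\le0$ outside $[-m,1]$ and $F_{X'}\le0$ outside $[-2,m-1]$, and both functions are at most $1$. Hence $g\le1$ everywhere and $g\le0$ outside $[-2,1]$. The two expressions in (7) also give
$$g(0)\le0,\qquad g(m)\le-1,\qquad g(-1)\le0,\qquad g(-m-1)\le-1.$$
Altogether,
$$g\le\delta_{-2}+\delta_1-\delta_m-\delta_{-m-1}.$$
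Both sides sum to $0$, so they are equal. Therefore
$$F_X=\delta_{-2}+\delta_0+\delta_1-\delta_{-m-1}.$$
In particular $F_X(1)=1$ and, since $m\ge6$, we have $F_X(2)=F_X(1-m)=F_X(2-m)=0$.

Let $f$ be the indicator function of $X$. By (2),
$$F_X(j+1)-F_X(j)=f(j+1)-f(j-m)+f(j+m+1)-f(j).$$
The only edge of $X$ is $\{1-m,0\}$, so $f(1-m)=1$ and $f(1)=f(2-m)=f(1-2m)=0$. Taking $j=1$ and $j=1-m$ gives, respectively,
$$-1=f(2)+f(m+2)-1\qquad\text{and}\qquad 0=f(2)-1.$$
The first equation forces $f(2)=0$ and the second forces $f(2)=1$, a contradiction.

So there is no bad set. By Lemma 1, every edge $\{x,y\}$ lies in exactly one critical set, namely $P(x,y)$. This proves the theorem for Family B. ∎

## References

[1] D. G. Cantor and B. Gordon, Sequences of integers with missing differences, *J. Combin. Theory Ser. A* **14** (1973), 281–287.

[2] S. G. Hartke and D. Stolee, Uniquely $K_r$-saturated graphs, *Electron. J. Combin.* **19**(4) (2012), #P6. Theorem numbers refer to the March 2012 version, arXiv:1203.1084.

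[3] D. D.-F. Liu and X. Zhu, Fractional chromatic number and circular chromatic number for distance graphs with large clique size, *J. Graph Theory* **47** (2004), 129–146.
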